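# On finite morphisms from abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi:A\to Y$ be a finite surjective morphism from a complex abelian variety of dimension $g$ to a normal variety. We prove that $\deg\varphi\ge 2^{\kappa}$, where $\kappa$ is the Iitaka dimension of the ramification divisor. We also determine, for every $g$, the least possible degree when $Y$ is rationally connected. It is $6^{g/5}$ when $5$ divides $g$. No assumption is made on $A$, on the singularities of $Y$, or on the monodromy of $\varphi$.

## Introduction

This paper uses traces of differential forms, reductive structure groups of vector bundles and the Reid–Tai criterion to bound the degree of maps out of an abelian variety. The problem behind it is the following.

**Problem.** *How small can the degree of a generically finite dominant map from a $g$-dimensional abelian variety $A$ to a rationally connected variety $Y$ be? Must it grow exponentially with $g$?*

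For $Y=\mathbb P^g$ this asks for the degree of irrationality of $A$ (see [BDELU]). The following bounds are linear in $g$.

**Theorem (Alzati–Pirola; Colombo–Martin–Naranjo–Pirola).**

1. *The degree is at least $g+1$* [AP].
2. *If $A$ is very general and $g\ge3$, it is at least $(3g+1)/2$* [CMNP].

Much more is known about finite morphisms onto smooth varieties.

**Theorem (Debarre [De], Hwang–Mok [HM2], Demailly–Hwang–Peternell [DHP]).** *If $A\to Y$ is finite and surjective and $Y$ is smooth, then a finite étale cover of $Y$ is a product of projective spaces and an abelian variety.*

Singular images are far more varied. They include weighted projective spaces, and also rationally connected varieties with torsion canonical class, such as the quotients $A/G$ studied by Kollár and Larsen [KL]. We settle the Problem for finite morphisms onto arbitrary normal varieties. The first result needs no hypothesis on the target.

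**Theorem 1.** *Let $\varphi:A\to Y$ be a finite surjective morphism from an abelian variety to a normal projective variety, with ramification divisor $R$. Then*
$$\deg\varphi\ \ge\ 2^{\kappa(A,R)} .$$

Products of double covers $E\to\mathbb P^1$, with $E$ an elliptic curve, show that this is sharp.

**Corollary 2.** *Let $\varphi$ be as above and $g=\dim A$.*

1. *If $-K_Y$ is big, then $\deg\varphi\ge2^g$.*
2. *If $A$ is simple and $\deg\varphi<2^g$, then $\varphi$ is unramified in codimension one.*

For rationally connected targets the exact answer is smaller than $2^g$. Define
$$m(5k+r)=6^k c_r\qquad(0\le r\le4),\qquad (c_0,c_1,c_2,c_3,c_4)=(1,2,3,4,6).$$
Thus $m(1),m(2),\dots$ is the sequence $2,3,4,6,6,12,18,24,36,36,72,\dots$

**Theorem 3.** *Let $\varphi:A\to Y$ be a finite surjective morphism from an abelian variety of dimension $g$ to a normal projective variety.*

1. *If the general fibre of the maximal rationally connected fibration of $Y$ has dimension $f$, then $\deg\varphi\ge m(f)$. In particular, if $Y$ is rationally connected, then*
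$$\deg\varphi\ \ge\ m(g)\ \ge\ 6^{g/5}.$$
2. *The bound $m(f)$ is attained for all $0\le f\le g$.*
3. *If $Y$ is rationally connected and $\deg\varphi=6^{g/5}$, then $\varphi$ is Galois and $A$ is isogenous to a power of the elliptic curve with $j$-invariant $0$.*

For Galois maps finiteness can be dropped. Using the theorems of Kawamata [Ka] and Chen–Hacon [CH] on the Albanese map, we get:

**Corollary 4.** *Let $X$ be a smooth projective variety with $\kappa(X)=0$, or with $P_n(X)=1$ for some $n\ge2$. If $G$ is a finite group of birational automorphisms of $X$ with rationally connected quotient, then $|G|\ge m(q(X))$.*

These results do not settle the Problem for rational maps that are neither finite nor Galois. In particular they give no new bound for the degree of irrationality itself. The proof needs the cotangent bundle of the finite cover of $Y$ to be trivial, and this is lost when $A$ is blown up.

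The main point is the non-Galois case. On the smooth locus of $Y$, the trace makes every indecomposable summand of $\Omega^p$ a summand of $\varphi_*\mathcal O_A$. So it is enough to find many *non-isomorphic* summands. We show that, after a cover unramified in codimension one, $\Omega^1=\mathcal O^{\oplus r}\oplus F$, where no indecomposable bundle occurs twice in the exterior algebra $\Lambda^\bullet F$ (Theorem 2.7).

Several of the tools are borrowed. Minimal reductive structure groups are due to Bogomolov [Bo] and O'Sullivan [OS]. The symmetry of the Atiyah class of a tangent bundle is discussed in [Kp], and our use of it follows Beauville's work on split tangent bundles [Be]. Prolongations were applied to reductive structures on projective manifolds by Hwang and Mok [HM1]. The filtration in §1.2 is that of Kollár and Larsen [KL], to which we add a count of group orders.

## 0. Conventions and Notations

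**(0.1)** We work over $\mathbb C$, and varieties are irreducible. We put $E_i=\mathbb C/\mathbb Z[i]$ and $E_\omega=\mathbb C/\mathbb Z[\omega]$, where $\omega=e^{2\pi i/3}$.

**(0.2)** An open subset is *big* if its complement has codimension at least two. A big open subset of a normal projective variety has only constant regular functions.

**(0.3)** Let $\varphi:A\to Y$ be finite and surjective, with $A$ abelian and $Y$ normal. Its ramification divisor $R$ is the closure of the ramification divisor over $Y_{\rm reg}$, so $R\sim-\varphi^*K_Y$. Like every effective divisor on $A$, it is the pullback of an ample divisor under a quotient $A\to A''$ with connected kernel, and $\dim A''=\kappa(A,R)$.

**(0.4)** Uniruledness, rational connectedness and the maximal rationally connected fibration refer to a smooth projective model. A point is not uniruled. If $Y$ dominates a variety $Z$ that is not uniruled, then the general fibre of that fibration has dimension at most $\dim Y-\dim Z$.

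**(0.5)** If $\mathcal P$ is a principal $H$-bundle and $M$ is an $H$-module, then $\mathcal P(M)$ is the associated vector bundle. A semisimple module is *multiplicity free* if no irreducible module occurs in it twice.

**(0.6)** The function $m$ is non-decreasing. One has $m(n)\ge6^{n/5}$, with equality only if $5\mid n$. Also
$$m(a+b)\le m(a)\,m(b).$$
Since $m(n+5)=6\,m(n)$, it suffices to check this for $a,b\le4$, which is immediate. In particular $m(a+b)\le2^a\,m(b)$.

## 1. Preliminaries

### 1.1 Traces and Covers

In this subsection $\varphi:A\to Y$ is a finite surjective morphism of degree $d$ from an abelian variety of dimension $g$ to a normal projective variety. We fix a smooth big open subset $U\subset Y$. Then $\varphi^{-1}(U)$ is big in $A$, and $\mathcal B=(\varphi_*\mathcal O_A)|_U$ is a vector bundle of rank $d$.

**Lemma 1.1.1.** *Let $S_1,\dots,S_k$ be pairwise non-isomorphic indecomposable vector bundles on $U$, each a direct summand of some $\Omega^p_U$. Then $S_1\oplus\dots\oplus S_k$ is a direct summand of $\mathcal B$.*

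*Proof.* Vector bundles on $U$, and morphisms between them, extend uniquely to reflexive sheaves on $Y$. So the Krull–Schmidt theorem [At1] holds for them.

Pullback of forms followed by the trace,
$$\Omega^p_U\longrightarrow(\varphi_*\Omega_A^p)|_U\longrightarrow\Omega^p_U,$$
is multiplication by $d$. Since $\Omega^p_A$ is trivial, the middle term is a direct sum of copies of $\mathcal B$. Hence each $S_j$ occurs in the decomposition of $\mathcal B$ into indecomposables. As the $S_j$ are pairwise non-isomorphic, their sum is a summand. $\square$

**Lemma 1.1.2.** *Let $B$ be the Albanese variety of a resolution $\widetilde Y$ of $Y$, and let $q=\dim B$.*

1. *The Albanese map descends to a morphism $b:Y\to B$, and $b\circ\varphi$ is a surjective homomorphism followed by a translation.*
2. *$h^0(U,\Omega^1_U)\le q$.*
3. *$q\le g-\kappa(A,R)$.*

*Proof.* (1) The rational map $A\dashrightarrow B$ is a homomorphism followed by a translation. Its image generates $B$, so it is surjective. The image of $A$ in $Y\times B$ is finite and birational over the normal variety $Y$. It is therefore the graph of a morphism.

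(2) Let $\eta$ be a $1$-form on $U$. Then $\varphi^*\eta$ extends to $A$. Choose a smooth projective modification $\widetilde A$ of $A$ that maps to $\widetilde Y$. The trace of $\varphi^*\eta$ under $\widetilde A\to\widetilde Y$ is a holomorphic form on $\widetilde Y$, and it equals $\deg(\varphi)\cdot\eta$ at the generic point. So $\eta$ extends to $\widetilde Y$.

(3) The pullback $H^q(B,\mathcal O_B)\to H^q(A,\mathcal O_A)$ is non-zero by (1). Hence $H^q(Y,\mathcal O_Y)\ne0$.

Over $Y_{\rm reg}$ the sheaf $\mathcal O_A(R)$ is the relative dualizing sheaf, so the trace defines a map $\varphi_*\mathcal O_A(R)\to\mathcal O_Y$ there. This map extends over $Y$ by normality, and its restriction to $\mathcal O_Y$ is multiplication by $d$. Thus $\mathcal O_Y$ is a summand of $\varphi_*\mathcal O_A(R)$, and $H^q(A,\mathcal O_A(R))\neq0$. By (0.3), the cohomology of $\mathcal O_A(R)$ vanishes in degrees greater than $g-\kappa(A,R)$. $\square$

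Now let $U'\to U$ be a connected finite étale Galois cover with group $G$, and let $Y'$ be the normalization of $Y$ in $\mathbb C(U')$. Let $B'$ be the Albanese variety of a resolution of $Y'$. The group $G$ acts on $B'$ by automorphisms of the underlying variety. We write $\overline G\subset\operatorname{Aut}(B',0)$ for the group of their linear parts.

**Lemma 1.1.3.** *Let $A'$ be a component of the normalization of $A\times_YY'$, and let $G_1\subset G$ be its stabilizer. Then:*

1. *$A'$ is an abelian variety, étale over $A=A'/G_1$.*
2. *The morphism $\varphi':A'\to Y'$ is finite and surjective, and its ramification divisor is the pullback of $R$.*
3. *$G_1$ lies in the kernel of $G\to\overline G$, and*
$$\deg\varphi=[G:G_1]\cdot\deg\varphi'\ \ge\ |\overline G|\cdot\deg\varphi' .$$

*Proof.* The cover $A'\to A$ is Galois with group $G_1$. It is étale over $\varphi^{-1}(U)$, hence étale by purity of the branch locus. So $A'$ is an abelian variety on which $G_1$ acts by translations. This gives (1), and (2) follows because $U'\to U$ is étale as well.

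Computing the degree of $A'\to Y$ in two ways gives $|G_1|\deg\varphi=|G|\deg\varphi'$. The map $A'\to B'$ is $G_1$-equivariant. By Lemma 1.1.2(1), it is a surjective homomorphism followed by a translation. So $G_1$ acts on $B'$ by translations. $\square$

### 1.2 Quotients of Abelian Varieties

Let $t$ be an automorphism of finite order of an abelian variety $B$, fixing the origin. Write its eigenvalues on $\operatorname{Lie}B$ other than $1$, with multiplicity, as $e^{2\pi ir_1},\dots,e^{2\pi ir_s}$, where $0<r_j<1$. Then $s=\dim(1-t)B$. The *age* of $t$ is $\sum r_j$. We call $t$ *small* if $t\neq1$ and its age is less than $1$.

**Lemma 1.2.1.** *Let $t$ be small.*

1. *$s\le5$.*
2. *If at least $n$ of the eigenvalues $\lambda\ne1$ satisfy $\lambda^e=1$, then $e\ge m(n)$.*
3. *If this holds with $n=5$ and $e=6$, then $(1-t)B\cong E_\omega^5$.*

*Proof.* (1) The endomorphism $1-t$ is an isogeny of $(1-t)B$, of degree $\prod(2\sin\pi r_j)^2$. Let $\bar r<1/s$ be the mean of the $r_j$. By concavity of $\log\sin$ on $(0,\pi)$,
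$$1\le\prod_j2\sin\pi r_j\le(2\sin\pi\bar r)^s .$$
If $s\ge6$, the right side is less than $1$.

(2) Each of the $n$ eigenvalues contributes at least $1/e$ to the age, so $e\ge n+1$. This proves the claim unless $n=4$ and $e=5$.

In that case the four eigenvalues all equal $\zeta=e^{2\pi i/5}$, and neither $\zeta^2$ nor $\zeta^3$ is an eigenvalue. The characteristic polynomial of $t$ on $H_1(B,\mathbb Z)$ has as its roots the eigenvalues and their complex conjugates. It would vanish at $\zeta$ but not at $\zeta^2$, which is impossible.

(3) Here $t$ acts on the five-dimensional variety $(1-t)B$ as the scalar $e^{2\pi i/6}$. The period lattice is therefore a free $\mathbb Z[\omega]$-module under scalar multiplication. $\square$

**Proposition 1.2.2.** *Let a finite group $G$ act on the variety underlying an abelian variety $B$, and let $\overline G$ be the group of linear parts. There are abelian subvarieties $0=K_0\subset K_1\subset\dots\subset K_k=K$ and positive integers $e_1,\dots,e_k$ with the following properties, where $s_j=\dim K_j/K_{j-1}$.*

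1. *$K$ is $\overline G$-stable, and $(B/K)/G$ is not uniruled.*
2. *$1\le s_j\le5$, $\ e_j\ge m(s_j)$, and $|\overline G|\ge e_1\cdots e_k$.*
3. *If $(s_j,e_j)=(5,6)$, then $K_j/K_{j-1}$ is isogenous to $E_\omega^5$.*

*In particular $|\overline G|\ge m(\dim K)$.*

*Proof.* We use induction on $\dim B$.

Suppose first that $\overline G$ has no small element. After dividing by the elements of $G$ that act as translations, we may assume $G\cong\overline G$. Every non-trivial element of a stabilizer then has age at least $1$. So the action is free in codimension one, and $B/G$ has canonical singularities by the Reid–Tai criterion [Re, (4.11)]. Its canonical class is torsion, so it is not uniruled. We take $K=0$.

Otherwise let $L$ be the sum of the subvarieties $(1-t)B$ over all small $t\in\overline G$. It is non-zero and $\overline G$-stable. Choose small elements $t_1,\dots,t_l$ such that the subvarieties $K_j=\sum_{i\le j}(1-t_i)B$ increase strictly and $K_l=L$.

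Let $N_j=\langle t_1,\dots,t_j\rangle$. This group acts trivially on $B/K_j$. Let $e_j$ be the least positive integer with $t_j^{e_j}\in N_{j-1}$. Then $[N_j:N_{j-1}]\ge e_j$, and
$$(1-t_j^{e_j})B\ \subset\ K_{j-1}\cap(1-t_j)B .$$
It follows that
$$s_j\le\dim(1-t_j)B-\dim(1-t_j^{e_j})B .$$
The right side is the number of eigenvalues $\lambda\ne1$ of $t_j$ with $\lambda^{e_j}=1$. Lemma 1.2.1 now gives $s_j\le5$, $e_j\ge m(s_j)$ and (3), for $j\le l$.

The kernel of the action of $\overline G$ on $B/L$ contains $N_l$, so its order is at least $e_1\cdots e_l$. Apply the induction hypothesis to the action of $G$ on $B/L$, and append the preimages of the resulting subvarieties. The last assertion follows from (0.6). $\square$

## 2. The Structure Group of the Cotangent Bundle

We begin with two facts from representation theory.

**Theorem 2.1** (Luna [Lu, III.1]). *Let a reductive group $H$ act on an affine variety $Z$ with $\mathcal O(Z)^H=\mathbb C$. Then $Z$ has a unique closed orbit $H/H_1$, the group $H_1$ is reductive, and there is an equivariant retraction $Z\to H/H_1$.*

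The *prolongation* of a Lie subalgebra $\mathfrak h\subset\mathfrak{gl}(T)$ is
$$\mathfrak h^{(1)}=\{\xi\in\operatorname{Hom}(T,\mathfrak h)\ :\ \xi_u(v)=\xi_v(u)\ \text{ for all }u,v\in T\}.$$

**Theorem 2.2.** *Suppose that $\mathfrak k\subset\mathfrak{gl}(T)$ acts irreducibly and $\mathfrak k^{(1)}\neq0$. Then each $\Lambda^pT$ is a multiplicity free $\mathfrak k$-module.*

*Proof.* By the classification of Cartan and Kobayashi–Nagano ([KN]; see also [MS]), there are two cases.

In the first, $\mathfrak k$ is $\mathfrak{gl}(T)$, $\mathfrak{sl}(T)$, $\mathfrak{csp}(T)$ or $\mathfrak{sp}(T)$. Then $\Lambda^pT$ is irreducible, or it is the sum of its pairwise distinct Lefschetz components.

In the second, there is a graded simple Lie algebra $\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ with $\mathfrak k=\mathfrak g_0$ and $T=\mathfrak g_{-1}$. Since $\mathfrak g_{-1}$ is abelian, $\Lambda^pT=H_p(\mathfrak g_{-1},\mathbb C)$. This is a multiplicity free $\mathfrak g_0$-module by Kostant's theorem [Ko, Theorem 5.14]. $\square$

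Let $H\subset GL(T)$ be a connected reductive group with Lie algebra $\mathfrak h$. Fix a decomposition $T=\bigoplus T_i$ into irreducible $H$-modules. We call $T_i$ *active* if $\operatorname{tr}(\xi_u|_{T_i})\neq0$ for some $\xi\in\mathfrak h^{(1)}$ and $u\in T$. Let $T_+$ be the sum of the active summands.

**Proposition 2.3.** *The $H$-module $\Lambda^\bullet T_+=\bigoplus_p\Lambda^pT_+$ is multiplicity free.*

*Proof.* Let $\mathfrak k_i\subset\mathfrak h$ be the ideal of elements that kill $T_j$ for all $j\ne i$. It acts faithfully on $T_i$.

Let $\xi\in\mathfrak h^{(1)}$, $u\in T_i$ and $v\in T_j$, with $i\ne j$. Then
$$\xi_u(v)=\xi_v(u)\in T_i\cap T_j=0. \tag{$*$}$$
So $\xi_u\in\mathfrak k_i$ for $u\in T_i$, and $\xi|_{T_i}\in\mathfrak k_i^{(1)}$.

Suppose that $T_i$ is active. By $(*)$, there are $\xi\in\mathfrak h^{(1)}$ and $u_0\in T_i$ such that $\xi_{u_0}\in\mathfrak k_i$ has non-zero trace.

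**Claim.** *$\mathfrak k_i$ acts irreducibly on $T_i$ and contains the identity of $T_i$.*

The ideal $\mathfrak k_i$ is a direct factor of $\mathfrak h$. So $T_i$ is a direct sum $M_1\oplus\dots\oplus M_s$ of isomorphic irreducible $\mathfrak k_i$-modules. If $u\in M_a$ and $b\ne a$, the argument of $(*)$ shows that $\xi_u$ kills $M_b$. If $s\ge2$, it then kills every copy. This would give $\xi|_{T_i}=0$, so $s=1$. By Schur's lemma the centre of $\mathfrak k_i$ consists of scalars. It is non-zero, because $\mathfrak k_i$ is reductive and contains an element of non-zero trace. This proves the Claim.

By Theorem 2.2, each $\Lambda^pT_i$ is multiplicity free under $\mathfrak k_i$. The identity of $T_i$ acts on $\Lambda^pT_i$ as $p$, so all of $\Lambda^\bullet T_i$ is multiplicity free. Hence $\Lambda^\bullet T_+=\bigotimes\Lambda^\bullet T_i$ is multiplicity free under $\bigoplus\mathfrak k_i$, where $i$ runs over the active summands. It is then multiplicity free under $H$. $\square$

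We now transfer this to vector bundles. A principal bundle under a reductive group is *minimal* if it has no reduction to a proper reductive subgroup. The next lemma is contained in [OS] (compare [Bo]). We include the short proof.

**Lemma 2.4.** *Let $U$ be a variety with $\mathcal O(U)=\mathbb C$, let $H$ be connected and reductive, and let $\mathcal P$ be a minimal principal $H$-bundle on $U$. Let $S$ and $S'$ be irreducible $H$-modules. Then $\mathcal P(S)$ is indecomposable, and $\mathcal P(S)\cong\mathcal P(S')$ only if $S\cong S'$.*

*Proof.* A section of $\mathcal P(M)$ is an equivariant morphism $\mathcal P\to M$. Let $Z$ be the closure of its image. Then $\mathcal O(Z)^H\subset\mathcal O(U)=\mathbb C$. Theorem 2.1 gives an equivariant map $\mathcal P\to H/H_1$, that is, a reduction of $\mathcal P$ to $H_1$. By minimality $H_1=H$. So $Z$ contains an $H$-fixed vector.

Apply this to an idempotent endomorphism of $\mathcal P(S)$ of rank $r$. Then $Z\subset\operatorname{End}(S)$ consists of idempotents of trace $r$. The fixed one is a scalar, so $r=0$ or $r=\dim S$.

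Next apply it to a pair of mutually inverse isomorphisms between $\mathcal P(S)$ and $\mathcal P(S')$. Then $Z\subset\operatorname{Hom}(S,S')\oplus\operatorname{Hom}(S',S)$ consists of mutually inverse pairs. The fixed pair gives $S\cong S'$. $\square$

**Lemma 2.5.** *Let $U$ be a smooth variety, and let $\mathcal P$ be a reduction of its frame bundle to $H\subset GL(T)$, so that $T_U=\mathcal P(T)$. If $T_i$ is not active, then $\det\mathcal P(T_i)$ has degree zero on every smooth projective curve mapping to $U$.*

*Proof.* Let $a\in H^1(U,\mathcal P(T^*\otimes\mathfrak h))$ be the Atiyah class of $\mathcal P$ [At2]. Its image in $H^1(U,\Omega^1_U\otimes\operatorname{End}T_U)$ is the Atiyah class of $T_U$. Étale coordinates give local torsion-free connections on $T_U$, and the difference of two of these is symmetric. So $a$ is killed by the map induced by
$$\delta:T^*\otimes\mathfrak h\to\Lambda^2T^*\otimes T,\qquad\delta(\xi)(u,v)=\xi_u(v)-\xi_v(u).$$

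Since $H$ is reductive, we can write $T^*\otimes\mathfrak h=\mathfrak h^{(1)}\oplus C$ as $H$-modules, and $\delta$ maps $C$ isomorphically onto a direct summand. Therefore $a\in H^1(U,\mathcal P(\mathfrak h^{(1)}))$.

The Atiyah class of $\det\mathcal P(T_i)$ is the image of $a$ under the map $T^*\otimes\mathfrak h\to T^*$ that takes the trace on $T_i$. By assumption this map vanishes on $\mathfrak h^{(1)}$. So $\det\mathcal P(T_i)$ has an algebraic connection, and the lemma follows. $\square$

From now on, $\varphi:A\to Y$ and $U\subset Y$ are as in §1.1.

**Lemma 2.6.** *Let $F$ be a direct summand of $\Omega^1_U$ whose determinant has degree zero on every smooth projective curve mapping to $U$. Then $F$ becomes trivial on a connected finite étale cover of $U$.*

*Proof.* Let $r$ be the rank of $F$, and put $W=H^0(A,\Omega_A^1)$. On $\varphi^{-1}(U)$ we have a generically injective map $\varphi^*F\to W\otimes\mathcal O$. Its $r$-th exterior power extends to a non-zero map $N\to\Lambda^rW\otimes\mathcal O_A$, where $N$ is a line bundle on $A$.

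A general complete intersection curve in $A$ lies in $\varphi^{-1}(U)$, so $N$ has degree zero on it. Since $N^{-1}$ has a non-zero section, $N$ is trivial. The map $N\to\Lambda^rW\otimes\mathcal O_A$ is then a non-zero constant decomposable vector. Hence $\varphi^*F$ maps isomorphically onto $W_0\otimes\mathcal O$ for a subspace $W_0\subset W$.

Let $\pi:Z\to U$ be the normalization of $U$ in a Galois closure of $\mathbb C(A)/\mathbb C(Y)$, and let $\Gamma$ be the Galois group. Then $\pi^*F$ is trivial and $\mathcal O(Z)=\mathbb C$. So $\pi^*F=M\otimes\mathcal O_Z$ equivariantly, where $M=H^0(Z,\pi^*F)$.

Let $\Gamma_0$ be the kernel of the action on $M$. An element of $\Gamma$ that fixes a point $z$ acts trivially on the fibre of $\pi^*F$ at $z$, so it lies in $\Gamma_0$. Thus $\Gamma/\Gamma_0$ acts freely on $Z/\Gamma_0$, and $Z/\Gamma_0\to U$ is étale. A basis of $M$ descends to a trivialization of $F$ on this cover. $\square$

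**Theorem 2.7.** *There is a connected finite étale Galois cover $U'\to U$ with a decomposition*
$$\Omega^1_{U'}\cong\mathcal O_{U'}^{\oplus r}\oplus F$$
*such that $\Lambda^\bullet F$ is a direct sum of pairwise non-isomorphic indecomposable bundles. With the notation of Lemma 1.1.3, $\Lambda^\bullet F$ is a direct summand of $(\varphi'_*\mathcal O_{A'})|_{U'}$, and*
$$\deg\varphi'\ \ge\ 2^{\,g-\dim B'} .$$

*Proof.* **Step 1. Choice of the cover.** Put $T=\mathbb C^g$. Consider all connected finite étale covers $U'\to U$ together with a reduction $\mathcal P$ of the frame bundle of $U'$ to a reductive subgroup $H\subset GL(T)$. Choose one with $\dim H$ as small as possible.

Replacing $U'$ by a component of $\mathcal P/H^0$, we may assume that $H$ is connected. Passing to the Galois closure, we may assume that $U'\to U$ is Galois. A proper closed subgroup of $H$ has smaller dimension. So $\mathcal P$ is minimal, and so is its pullback to any connected finite étale cover of $U'$. All these covers are big open subsets of normal projective varieties, so Lemma 2.4 applies to them.

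**Step 2. The summands that are not active.** Write $T=\bigoplus T_i$ as above, and suppose that $T_i$ is not active. Apply Lemma 2.5, and then Lemma 2.6 for $\varphi':A'\to Y'$. They show that the summand $\mathcal P(T_i^*)$ of $\Omega^1_{U'}$ becomes trivial on a connected finite étale cover $U''$ of $U'$.

By Lemma 2.4 on $U''$, the module $T_i$ is one-dimensional and trivial. So $\mathcal P(T_i^*)\cong\mathcal O_{U'}$ already on $U'$. This gives the decomposition, with $F=\mathcal P(T_+^*)$.

**Step 3. Counting ranks.** By Proposition 2.3 and Lemma 2.4, the bundle $\Lambda^\bullet F$ is a sum of pairwise non-isomorphic indecomposable bundles. Each of them is a summand of some $\Omega^p_{U'}$. By Lemma 1.1.1, $\Lambda^\bullet F$ is a summand of $(\varphi'_*\mathcal O_{A'})|_{U'}$. Comparing ranks gives $\deg\varphi'\ge2^{g-r}$. Finally $r\le h^0(U',\Omega^1_{U'})\le\dim B'$ by Lemma 1.1.2(2). $\square$

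## 3. Proof of Theorems

Given $\varphi:A\to Y$, take $U=Y_{\rm reg}$ and choose $U'$ as in Theorem 2.7. We keep the notation of Lemma 1.1.3 and put $q=\dim B'$. That lemma and Theorem 2.7 give
$$\deg\varphi=[G:G_1]\cdot\deg\varphi'\ \ge\ |\overline G|\cdot2^{\,g-q}. \tag{3.1}$$

*Proof of Theorem 1.* The ramification divisor of $\varphi'$ is the pullback of $R$ under an isogeny, so its Iitaka dimension is $\kappa(A,R)$. Lemma 1.1.2(3), applied to $\varphi'$, gives $g-q\ge\kappa(A,R)$. Now use (3.1). $\square$

*Proof of Corollary 2.* If $-K_Y$ is big, then so is $R\sim-\varphi^*K_Y$. If $A$ is simple and $R\ne0$, then $R$ is ample. In both cases $\kappa(A,R)=g$. $\square$

*Proof of Theorem 3.* (1) Apply Proposition 1.2.2 to the action of $G$ on $B'$, and let $K\subset B'$ be the resulting subvariety. By Lemma 1.1.2(1), the variety $Y=Y'/G$ surjects onto $(B'/K)/G$. This quotient has dimension $q-\dim K$ and is not uniruled. By (0.4),
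$$f\le g-q+\dim K .$$
By (3.1) and (0.6),
$$\deg\varphi\ \ge\ 2^{\,g-q}\,m(\dim K)\ \ge\ m(g-q+\dim K)\ \ge\ m(f).$$

(2) Consider the following quotients, where the roots of unity act as scalars:
$$E_\omega/\mu_2,\qquad E_\omega^2/\mu_3,\qquad E_i^3/\mu_4,\qquad E_\omega^4/\mu_6,\qquad E_\omega^5/\mu_6 .$$
They are rationally connected ([KL]; see also [COV]). The quotient maps have degrees $m(1),\dots,m(5)$. Write $f=5k+r$ with $0\le r\le4$. Take the product of $k$ copies of the last map, the map of dimension $r$ if $r>0$, and the identity of an abelian variety of dimension $g-f$. It has degree $m(f)$.

(3) Here $g=5k$, since $6^{g/5}$ is an integer. Also $K=B'$, since $Y$ is rationally connected. If $q<g$, then
$$\deg\varphi\ \ge\ 2^{\,g-q}m(q)\ \ge\ 2\,m(g-1)=2\cdot6^k,$$
which is a contradiction. So $q=g$, and $A$ is isogenous to $B'$. By (3.1) and Proposition 1.2.2,
$$6^k=[G:G_1]\cdot\deg\varphi'\ \ge\ |\overline G|\ \ge\ \prod e_j\ \ge\ \prod m(s_j)\ \ge\ \prod6^{s_j/5}=6^k .$$
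All these inequalities are therefore equalities.

The first shows that $\varphi'$ is an isomorphism and that $G_1$ is the kernel of $G\to\overline G$. Hence $\varphi:Y'/G_1\to Y'/G$ is Galois. The others show that $(s_j,e_j)=(5,6)$ for every $j$. By Proposition 1.2.2(3), $B'$ is isogenous to $E_\omega^g$. $\square$

*Proof of Corollary 4.* The Albanese map $X\to B=\operatorname{Alb}(X)$ is surjective. This is [Ka, Theorem 1] when $\kappa(X)=0$, and [CH, Theorem 1] when $P_n(X)=1$ for some $n\ge2$. The group $G$ acts on $B$, and the quotient of $X$ dominates $B/G$. So $B/G$ is rationally connected. In Proposition 1.2.2 we must then have $K=B$, and $|G|\ge|\overline G|\ge m(q(X))$. $\square$

## References

[AP] A. Alzati, G. P. Pirola, *On the holomorphic length of a complex projective variety*, Arch. Math. 59 (1992).

[At1] M. F. Atiyah, *On the Krull–Schmidt theorem with application to sheaves*, Bull. Soc. Math. France 84 (1956).

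[At2] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957).

[BDELU] F. Bastianelli, P. De Poi, L. Ein, R. Lazarsfeld, B. Ullery, *Measures of irrationality for hypersurfaces of large degree*, Compos. Math. 153 (2017).

[Be] A. Beauville, *Complex manifolds with split tangent bundle*, in Complex Analysis and Algebraic Geometry, de Gruyter, 2000.

[Bo] F. Bogomolov, *Stable vector bundles on projective surfaces*, Mat. Sb. 185 (1994).

[CH] J. A. Chen, C. D. Hacon, *On algebraic fiber spaces over varieties of maximal Albanese dimension*, Duke Math. J. 111 (2002).

[CMNP] E. Colombo, O. Martin, J. C. Naranjo, G. P. Pirola, *Degree of irrationality of a very general abelian variety*, Int. Math. Res. Not. (2022).

[COV] F. Catanese, K. Oguiso, A. Verra, *On the unirationality of higher dimensional Ueno-type manifolds*, Rev. Roumaine Math. Pures Appl. 60 (2015).

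[De] O. Debarre, *Images lisses d'une variété abélienne simple*, C. R. Acad. Sci. Paris 309 (1989).

[DHP] J.-P. Demailly, J.-M. Hwang, T. Peternell, *Compact manifolds covered by a torus*, J. Geom. Anal. 18 (2008).

[HM1] J.-M. Hwang, N. Mok, *Uniruled projective manifolds with irreducible reductive G-structures*, J. Reine Angew. Math. 490 (1997).

[HM2] J.-M. Hwang, N. Mok, *Projective manifolds dominated by abelian varieties*, Math. Z. 238 (2001).

[Ka] Y. Kawamata, *Characterization of abelian varieties*, Compositio Math. 43 (1981).

[KL] J. Kollár, M. Larsen, *Quotients of Calabi–Yau varieties*, in Algebra, Arithmetic, and Geometry II, Progr. Math. 270, Birkhäuser, 2009.

[KN] S. Kobayashi, T. Nagano, *On filtered Lie algebras and geometric structures I, III*, J. Math. Mech. 13 (1964) and 14 (1965).

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).

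[Kp] M. Kapranov, *Rozansky–Witten invariants via Atiyah classes*, Compositio Math. 115 (1999).

[Lu] D. Luna, *Slices étales*, Mém. Soc. Math. France 33 (1973).

[MS] S. Merkulov, L. Schwachhöfer, *Classification of irreducible holonomies of torsion-free affine connections*, Ann. of Math. 150 (1999).

[OS] P. O'Sullivan, *Principal bundles under reductive groups*, arXiv:1511.00217.

[Re] M. Reid, *Young person's guide to canonical singularities*, Proc. Sympos. Pure Math. 46 (1987).
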